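\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,times}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SLZ}{\mathrm{SL}_2(\Z)}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\strokeA}{\,\big|\,[A]_1}
\newcommand{\AMat}{\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Av}{Av}
\allowdisplaybreaks

\begin{document}
\title[Dyson's rank function and Watson's identity]
{Dyson's rank function and an identity of Watson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
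Ramanujan's Lost Notebook contains the $5$-dissection of $R(\zeta_5,q)$,
where $R(x,q)$ generates Dyson's partition rank. Garvan found an analogue for
every prime $p>3$: once explicit mock theta terms are removed,
$\eta(p^2z)\,q^{-1/24}R(\zeta_p,q)$ is a weakly holomorphic modular form of
weight $1$ on $\Gamma_0(p^2)\cap\Gamma_1(p)$. His proof uses Mordell integrals
and harmonic Maass forms. We prove the theorem by averaging a partial fraction
identity of Watson over $p$ points. The argument gives the modular form in
closed form and applies to every modulus prime to $6$. Averaging the same
identity over a period parallelogram gives Garvan's multiplier for the
completed rank function on $\Gamma_0(p)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Ramanujan discovered that the numbers of partitions of $5n+4$, $7n+5$ and
$11n+6$ are divisible by $5$, $7$ and $11$ respectively. To account for the
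first two of these facts Dyson \cite{Dy} introduced the \emph{rank} of a
partition, which is the excess of its largest part over its number of parts.
He predicted that in these two progressions the rank is equidistributed modulo
$5$ and modulo $7$, and Atkin and Swinnerton-Dyer \cite{At-Sw} proved him right.

We write $q=\exp(2\pi iz)$ with $z$ in the upper half-plane $\mathfrak h$, and
\[
(x;q)_n=\prod_{j=0}^{n-1}(1-xq^j),\qquad
\eta(z)=q^{\frac1{24}}(q;q)_\infty,\qquad
\zeta_p=\exp(2\pi i/p).
\]
We let $\chi(n)=\bigl(\frac{12}{n}\bigr)$. Thus $\chi(6n\pm1)=(-1)^n$, and
$\chi$ vanishes at all other integers. The number of partitions of $n$ with
rank $m$ is the coefficient of $x^mq^n$ in
\begin{equation}\label{eq:R}
R(x,q)=\sum_{n=0}^\infty\frac{q^{n^2}}{(xq;q)_n(q/x;q)_n}
=\frac{1-x}{(q;q)_\infty}\sum_{n\in\Z}\frac{(-1)^nq^{n(3n+1)/2}}{1-xq^n}.
\end{equation}
The second equality goes back to Watson \cite{Wa}. See also
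\cite[Eqs (7.2), (7.6)]{Ga88}, where the terms $n$ and $-n$ are combined.

On \cite[p.20]{Ra} Ramanujan wrote $R(\zeta_5,q)$ as a combination of four
infinite products and two mock theta functions. Garvan \cite{Ga19} found the
mock theta functions that play this role for an arbitrary prime $p>3$.
Primality will not be needed here, so \emph{throughout the paper $p>1$ is any
integer prime to $6$}. For $1\le a\le\frac12(p-1)$ put $\delta_a=0$ if $6a<p$
and $\delta_a=1$ if $6a>p$. Define
\[
\Phi_{p,a}(q):=-\delta_a+\sum_{n=0}^\infty
\frac{q^{pn^2}}{(q^a;q^p)_{n+1}(q^{p-a};q^p)_n}
\]
and
\[
\cR_p(z):=q^{-\frac1{24}}R(\zeta_p,q)
-4\chi(p)\sin\frac\pi p\sum_{a=1}^{\frac12(p-1)}(-1)^a\sin\frac{6\pi a}{p}\;
q^{\frac a2(p-3a)-\frac{p^2}{24}}\,\Phi_{p,a}(q^p).
\]
This is the form of $\cR_p$ given in \cite[Section 5]{Ga19}. In the
introduction of that paper the factor
$4\sin\frac\pi p\sin\frac{6\pi a}p
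=2\cos\frac{(6a-1)\pi}p-2\cos\frac{(6a+1)\pi}p$
is expanded in powers of $\zeta_p$. Our purpose is to give a short proof of

\begin{theorem}[{Garvan \cite[Theorem 1.2]{Ga19}, for $p$ prime}]
\label{thm:main}
The product $\eta(p^2z)\,\cR_p(z)$ is a weight $1$ weakly holomorphic modular
form for $\Gamma_0(p^2)\cap\Gamma_1(p)$.
\end{theorem}

The proof identifies this modular form. Let
\begin{equation}\label{eq:theta}
\theta(u)=\theta(u;z):=\sin\pi u\;
\frac{(e^{2\pi iu}q;q)_\infty\,(e^{-2\pi iu}q;q)_\infty}{(q;q)_\infty^2},
\end{equation}
and for $p\nmid j$ set
\[
\theta_j:=\theta\Bigl(\frac jp\Bigr),\qquad
E_j:=\frac{\theta'(j/p)}{\pi\,\theta(j/p)}
=\cot\frac{\pi j}p+4\sum_{n=1}^\infty\frac{q^n}{1-q^n}\sin\frac{2\pi jn}p.
\]

\begin{theorem}\label{thm:explicit}
We have
\[
\eta(p^2z)\,\cR_p(z)=\frac{\chi(p)}{p}\,\sin\frac\pi p\,
\Biggl(\,\sum_{j=2}^{\frac12(p-1)}
\frac{(-1)^j\,\theta_j\,\theta_{2j}}{\theta_1\,\theta_{j-1}\,\theta_{j+1}}
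-E_1-E_2\Biggr).
\]
\end{theorem}

\begin{remark}
The first two cases are
\begin{align*}
\eta(25z)\,\cR_5(z)&=\frac15\sin\frac\pi5\,
\Bigl(E_1+E_2-\frac1{\theta_1}\Bigr)=q+q^2+\cdots,\\
\eta(49z)\,\cR_7(z)&=\frac17\sin\frac\pi7\,
\Bigl(E_1+E_2-\frac{\theta_2}{\theta_1^2}+\frac1{\theta_2}\Bigr)
=(\zeta_7+\zeta_7^{-1}-1)\,q^2+\cdots.
\end{align*}
\end{remark}

We next recall how results of this kind have been proved. Following Zwegers
\cite{Zw}, Bringmann and Ono \cite{Br-On} completed $R(\zeta,q)$, for $\zeta$
a root of unity, to a harmonic Maass form. Garvan starts from their Mordell
integral transformations and computes the multiplier of the completion on
generators of $\Gamma_0(p)$. He then shows that the nonholomorphic parts
attached to the terms of $\cR_p$ cancel, and that they still cancel at every
cusp. Garvan and Sarma \cite{Ga-Sa} build on this proof. For related rank
functions Jennings-Shaffer \cite{JS} and Mao \cite{Mao} start instead from
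Zwegers' transformation theory of completed Appell--Lerch sums, and again
compute multipliers and cancel nonholomorphic parts.

The earlier work closest to ours is that of Hickerson and Mortenson
\cite{Hi-Mo17}, who use no completions. They sum Appell--Lerch series over
roots of unity, by means of \cite[Theorem 3.9]{Hi-Mo14}, and split the
generating function of each rank class into a mock part and a combination of
theta quotients. Their theorem has twelve cases, and Garvan
\cite[Section 7]{Ga19} leaves open whether it implies Theorem~\ref{thm:main}.

We also sum over roots of unity, but in an auxiliary variable instead of the
rank variable. Watson's identity (Proposition~\ref{prop:Watson}) has the shape
\[
\Theta(v)\times(\text{rank function})
=(\text{two Lambert series})-(\text{one theta quotient}),
\]
where $\Theta$ is the quintuple product and the rank function does not depend
on $v$. We average over $v=2j/p$.
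\begin{enumerate}
\item[(i)] The average of $\Theta(v)$ is a multiple of $\eta(p^2z)$.
\item[(ii)] The Lambert series are averaged by summing a geometric series.
This produces the functions $\Phi_{p,a}$, together with their coefficients and
the constants $\delta_a$.
\item[(iii)] The theta quotient contributes $p$ terms, each of which is by
itself modular on $\Gamma_0(p^2)\cap\Gamma_1(p)$.
\end{enumerate}
Besides \eqref{eq:R} we assume only the quintuple product identity and the
transformation laws of Jacobi's theta function. No nonholomorphic function
occurs in the proof, and the multiplier of $\eta$ is not needed.

Section~\ref{sec:prelim} states the classical facts and proves Watson's
identity. Theorems~\ref{thm:main} and~\ref{thm:explicit} are proved in
Section~\ref{sec:main}. Section~\ref{sec:mult} is independent of
Section~\ref{sec:main}. There we replace the finite average by an integral and
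obtain the other principal result of \cite{Ga19}, the multiplier on
$\Gamma_0(p)$.

\section{Preliminaries}\label{sec:prelim}

Let $y=\Im z$ and $\Lambda=\Z z+\Z$. For $A=\AMat\in\SLZ$ we write
\[
\lambda=cz+d,\qquad f(z)\strokeA=\lambda^{-1}f(Az).
\]
Suppose $f$ is holomorphic on $\mathfrak h$ and invariant under a subgroup of
finite index. Then each $f\strokeA$ is periodic, so $f$ is weakly holomorphic
exactly when each $f\strokeA$ is $O(e^{Cy})$ as $y\to\infty$, for some $C$.

In classical notation the function \eqref{eq:theta} is
$\vartheta_1(\pi u\,|\,z)/\vartheta_1'(0\,|\,z)$. It is odd and entire, its
zeros are simple and are the points of $\Lambda$, and $\theta'(0)=\pi$. For
$m,n\in\Z$ and $A\in\SLZ$,
\begin{align}
\theta(u+mz+n)&=(-1)^{m+n}e^{-\pi i(m^2z+2mu)}\,\theta(u),\label{eq:thell}\\
\theta(u/\lambda;Az)&=\lambda^{-1}e^{\pi icu^2/\lambda}\,\theta(u;z).
\label{eq:thmod}
\end{align}
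See \cite[Chapter XXI]{WW}. The eighth root of unity in the transformation of
$\vartheta_1$ cancels on division by $\vartheta_1'(0)$. With
$Q(v):=\theta(2v)/\theta(v)$, the quintuple product identity \cite{Co} reads
\begin{equation}\label{eq:quint}
\Theta(v):=\eta(z)\,Q(v)=\sum_{m\in\Z}\chi(m)\,q^{m^2/24}e^{\pi imv}.
\end{equation}
Since $Q(0)=2$, the case $v=0$ is Euler's pentagonal number theorem.

We define
\begin{align*}
K(u,v)=K(u,v;z)&:=\frac{\theta(v)\,\theta(2v)}
{\theta(u)\,\theta(u+v)\,\theta(u-v)},\\
L(u,v)&:=\sum_{n\in\Z}\frac{(-1)^ne^{3\pi i(n^2z+2nv)}}{\sin\pi(u+v+nz)},\\
\cN(u)=\cN(u;z)&:=\frac{q^{-1/24}\,R(e^{2\pi iu},q)}{\sin\pi u}.
\end{align*}
Because
\begin{equation}\label{eq:sin}
\frac1{\sin\pi w}=\frac{-2i\,e^{\pi iw}}{1-e^{2\pi iw}},
\end{equation}
equation \eqref{eq:R} says that $L(u,0)=\eta(z)\,\cN(u)$. The function $K$ is
even in $v$, and \eqref{eq:thell}, \eqref{eq:thmod} give
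\begin{align}
K(u+mz+n,v)&=(-1)^{m+n}e^{3\pi i(m^2z+2mu)}\,K(u,v),\label{eq:Ku}\\
K(u,v+mz+n)&=(-1)^{m+n}e^{-3\pi i(m^2z+2mv)}\,K(u,v),\label{eq:Kv}\\
K(u/\lambda,v/\lambda;Az)&=\lambda\,e^{3\pi ic(v^2-u^2)/\lambda}\,K(u,v;z).
\label{eq:Kmod}
\end{align}

\begin{prop}[Watson \cite{Wa}]\label{prop:Watson}
As meromorphic functions of $u$ and $v$,
\begin{equation}\label{eq:Watson}
\Theta(v)\,\cN(u)=L(u,v)+L(u,-v)-K(u,v).
\end{equation}
\end{prop}

\begin{proof}
We may assume that $0$, $v$, $-v$, $u$ are distinct modulo $\Lambda$. Consider
\[
f(w)=\frac{\pi K(w,v)}{\sin\pi(u-w)}.
\]
By \eqref{eq:Ku}, $f$ has period $1$, and for generic real $t$ it tends to $0$
uniformly on the lines $\Im w=t+ny$ as $n\to\pm\infty$. Hence its residues on
$\C/\Z$ add up to $0$. The residue at $w=u$ is $-K(u,v)$. At $w=-v$, $v$, $0$
the function $\pi K(w,v)$ has simple poles with residues $1$, $1$, $-Q(v)$.
So by \eqref{eq:Ku} the residues of $f$ at $-v-nz$, $v-nz$, $-nz$ are the
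$n$th terms of $L(u,v)$, $L(u,-v)$, $-Q(v)L(u,0)$. There are no other poles,
and $Q(v)L(u,0)=\Theta(v)\,\cN(u)$.
\end{proof}

\begin{remark}
This identity is central to \cite{At-Sw}. Atkin and Garvan \cite{At-Ga}
differentiated it twice at $v=0$ to obtain the rank-crank PDE. The proof by
partial fractions is standard; see \cite{Ch}, and \cite{Ch-Di-Ga} for the
history.
\end{remark}

\section{Ramanujan's rank identity for a general modulus}\label{sec:main}

It costs nothing to treat all $p$th roots of unity other than $1$ together.
For $p\nmid\ell$ let
\begin{multline*}
\cJ\Bigl(\frac\ell p;z\Bigr):=\eta(p^2z)\Biggl(\cN\Bigl(\frac\ell p;z\Bigr)\\
+4\chi(p)\sum_{a=1}^{\frac12(p-1)}(-1)^{a+\ell}\sin\frac{6\pi a\ell}p\;
q^{\frac a2(p-3a)-\frac{p^2}{24}}\,\Phi_{p,a}(q^p)\Biggr),
\end{multline*}
so that
\begin{equation}\label{eq:RJ}
\eta(p^2z)\,\cR_p(z)=\sin\frac\pi p\;\cJ\Bigl(\frac1p;z\Bigr).
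\end{equation}
We write $\CT$ for the constant term of a Laurent expansion about $\eps=0$,
and put
\[
k(\alpha,\beta;z):=\CT K(\alpha+\eps,\beta;z)
\qquad\text{for }\alpha,\beta\in\tfrac1p\Z.
\]
In view of \eqref{eq:RJ}, Theorem~\ref{thm:main} is contained in

\begin{theorem}\label{thm:J}
For $p\nmid\ell$ we have
\begin{equation}\label{eq:Jk}
\cJ\Bigl(\frac\ell p;z\Bigr)=-\frac{\chi(p)}{2p}\sum_{j=0}^{p-1}
k\Bigl(\frac\ell p,\frac{2j}p;z\Bigr).
\end{equation}
Moreover every $k(\alpha,\beta;z)$ is a weight $1$ weakly holomorphic modular
form for $\Gamma_0(p^2)\cap\Gamma_1(p)$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:J} -- Part 1 -- Averaging}

For a function $f(v)$ of period $2$ let
\[
\Av f=\frac1p\sum_{j=0}^{p-1}f\Bigl(\frac{2j}p\Bigr).
\]
This average is unchanged by $v\mapsto-v$. It sends $e^{\pi imv}$ to $1$ if
$p\mid m$, and to $0$ otherwise. Thus \eqref{eq:quint} gives
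\[
\Av\Theta=\sum_{m\in\Z}\chi(pm)\,q^{p^2m^2/24}=2\chi(p)\,\eta(p^2z).
\]
Next, if $s$ is an integer with $|s|<p/2$, then
\begin{equation}\label{eq:avsin}
\Av\frac{e^{2\pi is(w+v)}}{\sin\pi(w+v)}=\frac1{\sin\pi pw}.
\end{equation}
It is enough to check this for $\Im w>0$. By \eqref{eq:sin} we are then
averaging $-2i\sum e^{\pi im(w+v)}$, summed over odd $m>2s$, and the terms
that survive are $m=p,3p,5p,\dots$.

Let $s_n$ be the residue of $3n$ modulo $p$ with $|s_n|<p/2$. At the points
$v=2j/p$ we have $e^{6\pi inv}=e^{2\pi is_nv}$, so \eqref{eq:avsin} with
$w=u+nz$ evaluates the average of the $n$th term of $L(u,v)$. We average
\eqref{eq:Watson} and divide by $2$ to obtain
\begin{equation}\label{eq:dissect}
\chi(p)\,\eta(p^2z)\,\cN(u)
-\sum_{n\in\Z}\frac{(-1)^nq^{\frac32n^2-ns_n}\,e^{-2\pi is_nu}}
{\sin\pi p(u+nz)}
=-\frac1{2p}\sum_{j=0}^{p-1}K\Bigl(u,\frac{2j}p\Bigr).
\end{equation}

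We now put $u=\ell/p+\eps$ and take constant terms. The denominators on the
left become $(-1)^\ell\sin\pi p(\eps+nz)$. The terms with $p\mid n$ have
$s_n=0$, and replacing $n$ by $-n$ shows that their sum is odd in $\eps$. They
therefore contribute nothing. The other terms are regular at $\eps=0$. We pair
$n$ with $-n$ and use $s_{-n}=-s_n$ and \eqref{eq:sin}. The constant term of
the left side of \eqref{eq:dissect} is then
\begin{equation}\label{eq:left}
\chi(p)\,\eta(p^2z)\,\cN\Bigl(\frac\ell p\Bigr)
+4(-1)^\ell\sum_{a=1}^{\frac12(p-1)}\sin\frac{6\pi a\ell}p\;S_a,
\end{equation}
where
\[
S_a=\sum_{n\equiv a\ (\mathrm{mod}\ p)}
\frac{(-1)^nq^{\frac32n^2-ns_n+\frac12pn}}{1-q^{pn}}.
\]
For $n=pm+a$ we have $s_n=3a-\delta_ap$, so that
\[
\tfrac32n^2-ns_n+\tfrac12pn
=\tfrac a2(p-3a)+\tfrac12p^2m(3m+1)+\delta_a\,pn.
\]
Also $q^{\delta_apn}/(1-q^{pn})=1/(1-q^{pn})-\delta_a$. Hence, by \eqref{eq:R}
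and Euler's theorem,
\begin{align*}
S_a&=(-1)^aq^{\frac a2(p-3a)}\sum_{m\in\Z}(-1)^mq^{\frac12p^2m(3m+1)}
\Bigl(\frac1{1-q^{pa}q^{p^2m}}-\delta_a\Bigr)\\
&=(-1)^aq^{\frac a2(p-3a)}\,(q^{p^2};q^{p^2})_\infty
\Bigl(\frac{R(q^{pa},q^{p^2})}{1-q^{pa}}-\delta_a\Bigr)\\
&=(-1)^aq^{\frac a2(p-3a)-\frac{p^2}{24}}\,\eta(p^2z)\,\Phi_{p,a}(q^p).
\end{align*}
So \eqref{eq:left} equals $\chi(p)\,\cJ(\ell/p;z)$, and \eqref{eq:Jk} follows.

\subsection{Proof of Theorem \ref{thm:J} -- Part 2 -- Invariance}

Adding $1$ to $\alpha$ or $\beta$ only changes the sign of
$k(\alpha,\beta;z)$. Since $p$ is odd, we may therefore assume that
$\alpha,\beta\in\frac2p\Z$. We may also assume that $\beta\notin\Z$, as
otherwise $k=0$. Then $0$, $\beta$, $-\beta$ are distinct modulo $\Lambda$,
and for every $z$ the pole of $K(\alpha+\eps,\beta;z)$ at $\eps=0$ is at most
simple. Its constant term is thus unaffected if we rescale $\eps$, or multiply
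by a factor $1+O(\eps^2)$.

We take $u=\lambda\alpha+\eps$ and $v=\lambda\beta$ in \eqref{eq:Kmod}, and
discard the factor $e^{-3\pi ic\eps^2/\lambda}$. For every $A\in\SLZ$ this
gives
\begin{equation}\label{eq:kA}
k(\alpha,\beta;z)\strokeA=\CT\Bigl(
e^{-3\pi ic\left(\lambda(\alpha^2-\beta^2)+2\alpha\eps\right)}\,
K(\lambda\alpha+\eps,\lambda\beta;z)\Bigr).
\end{equation}
Now let $p^2\mid c$. Then $c\alpha$, $c\beta$, $c\alpha^2$, $c\beta^2$ are
even integers. By \eqref{eq:Ku} with $m=c\alpha$ and \eqref{eq:Kv} with
$m=c\beta$,
\[
K(\lambda\alpha+\eps,\lambda\beta)
=e^{3\pi ic\left((\lambda+d)(\alpha^2-\beta^2)+2\alpha\eps\right)}\,
K(d\alpha+\eps,d\beta).
\]
The two exponentials have product $e^{3\pi icd(\alpha^2-\beta^2)}=1$, and so
\begin{equation}\label{eq:kd}
k(\alpha,\beta;z)\strokeA=k(d\alpha,d\beta;z).
\end{equation}
If in addition $d\equiv1\pmod p$, then $d\alpha-\alpha$ and $d\beta-\beta$ are
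even integers, and the right side is $k(\alpha,\beta;z)$.

\subsection{Proof of Theorem \ref{thm:J} -- Part 3 -- Growth at the Cusps}

By \eqref{eq:theta}, $K(\alpha+\eps,\beta;z)$ is a quotient of sines
independent of $z$, multiplied by a function holomorphic in $(\eps,z)$ for
$|\Im\eps|<y$. Hence $k(\alpha,\beta;z)$ is holomorphic on $\mathfrak h$.

Fix $A\in\SLZ$ and let $y\to\infty$. The poles in $\eps$ of the function in
\eqref{eq:kA} lie in $\frac1p\Lambda$, so for $y\ge1$ its constant term is its
mean value on the circle $|\eps|=\frac1{2p}$. On this circle the exponential
factor has modulus $e^{O(y)}$. Each of the five factors $\theta(w)$ of $K$ has
$\Im w=O(y)$, and in the three factors of the denominator $w$ has distance at
least $\frac1{2p}$ from $\Lambda$. By \eqref{eq:thell} we can move each $w$
into the strip $|\Im w|\le y/2$ at the cost of a factor of modulus $e^{O(y)}$.
In this strip $\theta(w)/\sin\pi w\to1$ uniformly, by \eqref{eq:theta}.
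Furthermore $|\sin\pi w|\le e^{\pi y/2}$ there, and $|\sin\pi w|$ is bounded
below when $w$ has distance at least $\frac1{2p}$ from $\Z$. Therefore
\eqref{eq:kA} is $O(e^{Cy})$ for some $C$. This proves Theorem~\ref{thm:J},
and with it Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:explicit}}

Let $k_j=k(1/p,j/p;z)$. The sequence $(-1)^jk_j$ is even, has period $p$ and
vanishes at $j=0$. So for $\ell=1$ the sum in \eqref{eq:Jk} equals
$2\sum_{j=1}^{(p-1)/2}(-1)^jk_j$. For $2\le j\le\frac12(p-1)$ there is no
pole, and $k_j=-\theta_j\theta_{2j}/(\theta_1\theta_{j-1}\theta_{j+1})$. Since
$\theta(\eps)=\pi\eps+O(\eps^3)$,
\[
k_1=\CT\frac{\theta_1\,\theta_2}
{\theta(\frac1p+\eps)\,\theta(\frac2p+\eps)\,\theta(\eps)}=-E_1-E_2.
\]
The result now follows from \eqref{eq:RJ}. \qed

\section{The multiplier of the completed rank function}\label{sec:mult}

For real $u\notin\Z$ we follow \cite{Br-On} and \cite{Ga19} in defining
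\begin{align*}
T_1(u;z)&:=-\frac i{\sqrt3}\int_{-\overline z}^{i\infty}
\sum_{m=1}^\infty\chi(m)\,m\sin(\pi mu)\,e^{\pi im^2\tau/12}\,
\frac{d\tau}{\sqrt{-i(\tau+z)}},\\
\cF_1(u;z)&:=\eta(z)\bigl(\cN(u;z)-T_1(u;z)\bigr).
\end{align*}
In \cite{Ga19} the series is indexed by $n\in\Z$, with $m=|6n+1|$.

\begin{theorem}[{Garvan \cite[Theorem 4.1]{Ga19}, for $p$ prime}]
\label{thm:mult}
Let $1\le\ell\le p-1$ and $A=\AMat\in\Gamma_0(p)$, and write
$\overline{d\ell}=d\ell-p\lfloor d\ell/p\rfloor$. Then
\[
\cF_1\Bigl(\frac\ell p;z\Bigr)\strokeA
=e^{3\pi icd\ell^2/p^2}\,(-1)^{c\ell/p+\lfloor d\ell/p\rfloor}\,
\cF_1\Bigl(\frac{\overline{d\ell}}p;z\Bigr).
\]
\end{theorem}

As functions of $v$, each of $Q(v)$, $\Theta(v)$ and $L(u,\pm v)$ obeys the
same law \eqref{eq:Kv} as $K(u,v)$. Write $v=r+it$. If $f$ and $g$ obey this
law, then $f(v)\overline{g(v)}e^{-6\pi t^2/y}$ is $\Lambda$-periodic. When $g$
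is entire and $f$ has only simple poles, the integral
\[
\langle f,g\rangle:=\iint_{\C/\Lambda}
f(v)\,\overline{g(v)}\,e^{-6\pi t^2/y}\,dr\,dt
\]
converges absolutely. For complex $u$ with $2u\notin\Lambda$ we may thus define
\[
F(u;z):=-\frac{\langle K(u,\cdot),Q\rangle}{\langle Q,Q\rangle}
=-\eta(z)\,\frac{\langle K(u,\cdot),\Theta\rangle}
{\langle\Theta,\Theta\rangle}.
\]

\begin{prop}\label{prop:F}
If $u$ is real and $2u\notin\Z$, then $F(u;z)=\cF_1(u;z)$.
\end{prop}

\begin{remark}
The principle that the theta coefficients of a meromorphic Jacobi form have
modular completions is due to Zwegers \cite[Chapter 3]{Zw}, and was developed
by Dabholkar, Murthy and Zagier \cite[Section 8]{DMZ}. The inner product and
its evaluation by unfolding are classical \cite[Section 5]{EZ}. We claim no
novelty for these ideas, and use none of the theorems of those works.
\end{remark}

\begin{proof}
We pair \eqref{eq:Watson} with the even function $\Theta$, and find that
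\[
\frac{F(u;z)}{\eta(z)}=\cN(u)
-\frac{2\langle L(u,\cdot),\Theta\rangle}{\langle\Theta,\Theta\rangle}.
\]
It remains to identify the last quotient with $T_1$. Both $\Theta$ and
$L(u,\cdot)$ have the form
\[
f(v)=\sum_{n\in\Z}(-1)^ne^{3\pi i(n^2z+2nv)}\,h(v+nz),
\]
with $h(v)=q^{1/24}(e^{\pi iv}+e^{-\pi iv})$ and $h(v)=1/\sin\pi(u+v)$
respectively. For such an $f$ the integrand of $\langle f,\Theta\rangle$ is
the sum of the translates of $h\overline\Theta e^{-6\pi t^2/y}$ by $\Z z$.
Hence
\[
\langle f,\Theta\rangle=\int_{-\infty}^\infty\int_0^1
h(v)\,\overline{\Theta(v)}\,e^{-6\pi t^2/y}\,dr\,dt.
\]
This converges absolutely, because $|\Theta(v)|e^{-3\pi t^2/y}$ is bounded.
For odd $m$, equation \eqref{eq:quint} and completing the square give
\[
\int_0^1e^{\pi imv}\,\overline{\Theta(v)}\,e^{-6\pi t^2/y}\,dr
=\chi(m)\,q^{-m^2/24}\,e^{-6\pi(t+my/6)^2/y}.
\]
The first choice of $h$ now yields $\langle\Theta,\Theta\rangle=2\sqrt{y/6}$.
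For the second we have $h(v)=\mp2i\sum e^{\pm\pi im(u+v)}$ when $\pm t>0$,
summed over odd $m>0$. Adding the contributions of the two half-strips, we get
\[
\frac{2\langle L(u,\cdot),\Theta\rangle}{\langle\Theta,\Theta\rangle}
=4\sum_{m=1}^\infty\chi(m)\sin(\pi mu)\,q^{-m^2/24}
\int_{m\sqrt{y/6}}^\infty e^{-\pi\xi^2}\,d\xi.
\]
The substitution $\tau=-z+12i\xi^2/m^2$ in the $m$th term of $T_1(u;z)$
produces the same series.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mult}}

Let $A\in\SLZ$. The map $v\mapsto v/\lambda$ carries $\Lambda$ onto
$\Z\,Az+\Z$, and we use it to change variables in the two integrals that
define $F(u/\lambda;Az)$. We have \eqref{eq:Kmod}, together with
\[
Q(v/\lambda;Az)=e^{3\pi icv^2/\lambda}\,Q(v;z),\qquad
\frac{(\Im(v/\lambda))^2}{\Im Az}+\Im\frac{cv^2}\lambda=\frac{(\Im v)^2}y.
\]
In each integral the factor $|e^{3\pi icv^2/\lambda}|^2$ therefore converts
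the Gaussian for $Az$ into the Gaussian for $z$. The Jacobians cancel in the
quotient, and
\[
F(u/\lambda;Az)=\lambda\,e^{-3\pi icu^2/\lambda}\,F(u;z).
\]
Also $F$ inherits the law \eqref{eq:Ku} from $K$. Now let $p\mid c$ and
$\alpha=\ell/p$. Taking $u=\lambda\alpha$, and then $m=c\alpha$ in
\eqref{eq:Ku}, we obtain
\[
F(\alpha;z)\strokeA=e^{-3\pi ic\lambda\alpha^2}F(c\alpha z+d\alpha;z)
=(-1)^{c\alpha}\,e^{3\pi icd\alpha^2}\,F(d\alpha;z).
\]
Since $F(u+1;z)=-F(u;z)$, the theorem follows from
Proposition~\ref{prop:F}. \qed

\section{Concluding Remarks}

Garvan \cite[Section 7]{Ga19} asked for versions of Theorem~\ref{thm:main} for
prime powers and for the primes $2$ and $3$. Theorem~\ref{thm:J} covers every
modulus prime to $6$. The remaining moduli would need a different average,
since $\Av\Theta=0$ when $\gcd(p,6)>1$.

Equations \eqref{eq:Jk} and \eqref{eq:kd} describe the action of the whole of
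$\Gamma_0(p^2)$, because multiplication by $d$ permutes the residues $j$
modulo $p$. For even $\ell$ they give $\cJ(\ell/p;z)\strokeA=\cJ(d\ell/p;z)$.
This may be compared with the symmetries found by Garvan and Sarma
\cite{Ga-Sa}.

Finally, the modularity of the individual elements of the $p$-dissection
\cite[Corollary 1.3 and Theorem 6.3]{Ga19} is deduced in that paper from
Theorem~\ref{thm:main} by means of Atkin's $U_p$ operator and its twists.
Those results therefore no longer depend on the theory of Maass forms.

\end{document}
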